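\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\def\CC{{\mathbb C}}\def\RR{{\mathbb R}}
\def\g{{\mathfrak g}}\def\k{{\mathfrak k}}\def\p{{\mathfrak p}}
\def\n{{\mathfrak n}}\def\uu{{\mathfrak u}}\def\ll{{\mathfrak l}}
\def\Ho{{\rm H}}\def\E{{\mathcal E}}\def\eps{\varepsilon}
\def\<{\langle}\def\>{\rangle}

\begin{document}
\title{Cup products on flag domains and the discrete series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a real reductive group with a compact Cartan subgroup. Schmid
realized its discrete series in the $L^2$-cohomology of homogeneous bundles on
flag domains. We study cup products of these classes and their restrictions to
subdomains. For line bundles on $G/T$, we decide exactly when the cup product is
nonzero. This extends a theorem of Dimitrov and Roth from compact groups to all
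$G$. For arbitrary flag domains, vector bundles and embeddings, we prove under a
regularity condition that the product or restriction is nonzero whenever the
degrees match, and we compute its norm as a product over roots. As an
application, we obtain nonzero cup products in automorphic cohomology.
\end{abstract}

\section{Introduction}

Let $G$ be a connected real form of a connected complex reductive group
$G_\CC$, with a compact Cartan subgroup $T$ and a maximal compact subgroup
$K\supset T$. Gothic letters denote complexified Lie algebras, and
$\g=\k\oplus\p$. The subscripts $c$ and $n$ indicate compact and noncompact
roots.

Fix $H\in\sqrt{-1}\,{\rm Lie}(T)$ on which no noncompact root vanishes. Let
$L\subset K$ be its centralizer, and let $\uu$ be the sum of its positive
eigenspaces in $\g$. The {\it flag domain} $D=G/L$ is a complex manifold of
dimension $N=\dim\uu$, with antiholomorphic tangent space $\uu$. Period domains
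and bounded symmetric domains are examples. Fix a positive system $\Phi^+$
containing the roots of $\uu$, with half sum $\rho$.

\bigskip
{\bf Schmid's classes.}
Let $E$ be an irreducible $L$-module of highest weight $\chi$, and let $\E$ be
the homogeneous holomorphic bundle with fiber $E^*$. We always assume that the
{\it parameter} $\lambda=\chi+\rho$ is regular. Let $\Psi$ be the set of roots
positive on $\lambda$, and let $\rho_c$, $\rho_n$ be the half sums of $\Psi_c$,
$\Psi_n$. Set
$$
S=S(\lambda)=(\Phi_c^+\setminus\Psi)\cup(\Phi_n^+\cap\Psi),\qquad q=|S|.
$$
Let $\pi=\pi_\lambda$ be the Harish-Chandra module of the discrete series with
parameter $\lambda$. Its lowest $K$-type $V$ has a unit $\Psi$-highest vector
$v$, of weight $\Lambda=\lambda+\rho_n-\rho_c$.

By Schmid's work \cite{Sc}, $E$ occurs exactly once in $\Ho^*(\uu,\pi)$, in
degree $q$. We represent this copy by an equivariant map
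$c:E\to\pi\otimes\bigwedge^q\uu^*$ with values in cocycles, normalized in
Lemma~\ref{lem:schmid}. For $u\in\pi$, composing $c$ with the matrix
coefficient map $w\mapsto\<gw,u\>$ gives a square integrable
$\bar\partial$-closed $(0,q)$-form with values in $\E$. These forms realize the
discrete series in the $L^2$-cohomology of $\E$.

\bigskip
{\bf Restrictions and cup products.}
Let $G\subset G_1$ be two such groups, with compatible tori and Cartan
decompositions, such that the centralizer $L_1$ of $H$ in $G_1$ is compact. Then
$D\subset D_1=G_1/L_1$. An $L$-map $E_0\to E_1$ allows one to restrict classes
from $(D_1,\E_1)$ to $(D,\E_0)$. For $G_1=G^{s-1}$, this is the cup product. We
ask when the restriction is nonzero.

Serre duality gives the question a symmetric form. Embed $G$ diagonally in
$\hat G=G_1\times G$, and use hats for the subgroups and subalgebras of
$\hat G$. Consider the $\hat L$-module
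$E=E_1\otimes(E_0^*\otimes\bigwedge^N\uu^*)$, with its associated $\lambda$,
$S$, $\pi$ and $c$. The degrees of $E_0$ and $E_1$ agree if and only if
$|S|=N$, which we assume. The $L$-maps $E_0\to E_1$ form the space $I$ of
vectors $t\in E$ on which $L$ acts as on $\bigwedge^N\uu^*$. Fix a unit vector
$e\in\bigwedge^N\uu$, and set
$$
r(t)=c(t)(e)\in\pi,\qquad J(w,u)=\int_G\<gw,u\>\,dg.
$$
Then $J(r(t),u)$ is the integral over $D$ of the form attached to $u$,
contracted with $t$. We call $J(r(t),\cdot)$ the {\it period} of $t$. Its
nonvanishing expresses that of the restriction or cup product.

\bigskip
{\bf The main result.}
Define a positive number by
\begin{equation}\label{eq:h}
h(\lambda)=\prod_{\alpha\in\Psi\cap\Phi^+}\<\lambda,\alpha\>\cdot
\frac{\prod_{\alpha\in\Psi_c\setminus\Phi^+}\<\lambda+\rho_n,\alpha\>}
{\prod_{\alpha\in\Psi_c\cap\Phi^+}\<\lambda+\rho_n,\alpha\>}.
\end{equation}
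For a parameter of $\hat G$, the roots are those of $\hat G$. Norms and
measures are fixed in Section~\ref{sec:def}.

\begin{theo}\label{th:main}
Assume that $|S|=N$ and that
\begin{itemize}
\item[{\rm (R)}] the open Weyl chamber of $\lambda$ contains the highest weight
$\mu$ of an irreducible $\hat L$-module with a nonzero $L$-fixed vector.
\end{itemize}
Then, for every $t\in I$,
$$
\int_G\<g\,r(t),r(t)\>\,dg=\frac{\|t\|^2}{h(\lambda)}.
$$
In particular, every nonzero $t\in I$ has a nonzero period.
\end{theo}

If $I\neq0$, Condition (R) holds as soon as the highest weights of $E_0$ and
$E_1$ lie in the same open chambers as their parameters: take for $\mu$ the
highest weight of $E_1\otimes E_0^*$.

For compact groups and line bundles, Dimitrov and Roth \cite{DR} determined the
nonzero cup products, and Tsanov \cite{Ts} studied restrictions. For $L=K$, the
question is the archimedean part of the study of products in the coherent
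cohomology of Shimura varieties, begun by Harris \cite{Ha}. There, the
positivity method of Li and Harris--Li \cite{Li,HL} proves nonvanishing on
lowest $K$-types. Harris, Kobayashi and Speh \cite{HKS} used translation
functors for restrictions between unitary groups. On domains with no
holomorphic map onto a symmetric domain, Carayol \cite{Ca} treated $U(2,1)$ and
Kerr \cite{Ke} treated $Sp_4$; see also \cite{GGK}. To our knowledge, neither a
general criterion on such domains nor the value of the integral was known for
noncompact groups. We use both positivity and translation.

\bigskip
For cup products, the two extreme choices of $L$ admit a complete answer,
without Condition (R). If $L=K$, let $\sigma(\lambda)$ be the Schubert class of
the compact dual of $D$ whose cell has tangent space
$\bigoplus_{\alpha\in\Phi^+\setminus\Psi}\g_\alpha$.

\begin{theo}\label{th:cup}
Let $\hat G=G^s$ with $s\geq2$, and $\lambda=(\lambda_1,\dots,\lambda_s)$.
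Assume that $\sum_i|S(\lambda_i)|=N$, and let $0\neq t\in I$.
\begin{enumerate}
\item Let $L=T$, so that $\sum_i\lambda_i=(s-2)\rho$. The period of $t$ is
nonzero if and only if
\begin{equation}\label{eq:part}
\Phi^+=S(\lambda_1)\sqcup\dots\sqcup S(\lambda_s).
\end{equation}
If moreover the open chambers of the $\lambda_i$ contain weights with sum zero,
then
\begin{equation}\label{eq:triple}
\int_G\<gv_1,v_1\>\cdots\<gv_s,v_s\>\,dg=\frac1{h(\lambda_1)\cdots h(\lambda_s)}.
\end{equation}
\item Let $L=K$. The period of $t$ is nonzero if and only if
$\sigma(\lambda_1)\cdots\sigma(\lambda_s)\neq0$.
\end{enumerate}
\end{theo}

For $s=2$, Formula~\eqref{eq:triple} is Harish-Chandra's formula for the formal
degree. For an example with $s=3$, take $G=SU(2,1)$, with both simple roots
noncompact and of squared length $2$. In the basis of fundamental weights, let
$$
\lambda_1=(a,-b),\qquad\lambda_2=(-b',a'),\qquad\lambda_3=\rho-\lambda_1-\lambda_2,
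$$
where $a>b>0$, $a'>b'>0$ and $-\lambda_3$ is strictly dominant. The integral is
then $1/\bigl(aa'(a-b+a'-b'-1)\bigr)$.

\bigskip
{\bf Automorphic cohomology.}
Let $\Gamma\subset G$ be a torsion free cocompact lattice. Composing $c$ with a
$(\g,K)$-map $\pi\to C^\infty(\Gamma\backslash G)$ gives a class in
$\Ho^q(\Gamma\backslash D,\E)$. We say that such a class is of {\it discrete
type}.

\begin{theo}\label{th:aut}
Let $\hat G=G^3$ and $E=E_1\otimes E_2\otimes E_3$. Assume that $t\in I$ has a
nonzero period and that $\pi_{\lambda_1}$ and $\pi_{\lambda_2}$ are integrable.
Let $\omega_3\in\Ho^{q_3}(\Gamma\backslash D,\E_3)$ be a nonzero class of
discrete type. Then, on some finite cover $\Gamma'\backslash D$, there are
classes $\omega_1$, $\omega_2$ of discrete type such that
$t(\omega_1\cup\omega_2\cup\omega_3)\neq0$.
\end{theo}

In the vanishing cases of Theorem~\ref{th:cup}, we shall see that $r(t)=0$. All
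such products then vanish, for every $\Gamma$.

Some questions remain open. When (R) fails, we do not compute the integral, and
we give a criterion only in the cases of Theorem~\ref{th:cup}. We also do not
treat limits of discrete series, which are the main concern of \cite{Ca,Ke}.

\section{Periods}

\subsection{Definitions}\label{sec:def}

On each Lie algebra, fix an invariant form which is negative definite on
$\k_\RR$ and positive definite on $\p_\RR$. It gives the pairing of weights and
a Hermitian norm. Let $e_\alpha$, for $\alpha\in\Phi^+$, be unit root vectors.
Let $\n$ be their span, and set $\n_L=\n\cap\ll$. With the bar denoting
conjugation relative to $G$, we have
$\lambda([e_\alpha,\bar e_\alpha])=\mp\<\lambda,\alpha\>$, the sign being $-$
for compact $\alpha$. Finite dimensional $G_\CC$-modules carry inner products
invariant under the compact form.

The group $L$ has mass one. At the base point, the measure on $D$ corresponds
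under $z\mapsto z+\bar z$ to the Lebesgue measure on $\uu$ for which
$e^{-\|z\|^2}$ has integral one. Other integrals over compact groups are taken
with mass one.

Matrix coefficients of a discrete series of $G_1$ lie in $L^2(G_1)$ together
with their derivatives. By the Sobolev inequality on translates of a fixed ball,
their restrictions lie in $L^2(G)$. Hence the integrals $J(w,u)$ converge
absolutely. The form $J$ is Hermitian, and it vanishes if one of its arguments
belongs to $\g\pi$.

\subsection{Leading terms of cocycles}

This subsection concerns one group; it will be applied to $\hat G$. Let
$(\xi_\alpha)$ be the basis dual to $(e_\alpha)$. For $A\subset\Phi^+$, write
$\xi_A=\bigwedge_{\alpha\in A}\xi_\alpha$ and $[A]=\sum_{\alpha\in A}\alpha$.
The {\it level} and the {\it fine level} of $\xi_A$ are
$$
\bigl(|A_n|,\,-[A_n](H)\bigr)\qquad\mbox{and}\qquad
\bigl(|A_n|,\,-[A_n](H),\,-\<[A_n],\rho\>\bigr),
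$$
ordered lexicographically. The differential of the cochain complex $C(\n,\pi)$
lowers neither of them. For the fine level, the graded complex is
$\bigoplus_{A\subset\Phi_n^+}C(\n_c,\pi)\otimes\xi_A$. For the level, the graded
complex of $C(\uu,\pi)$ is $C(\uu_c,\pi)\otimes\bigwedge\uu_n^*$.

The first assertion of the next lemma is Schmid's computation \cite{Sc}.

\begin{lemma}\label{lem:schmid}
\begin{enumerate}
\item For the fine level, the graded cohomology vanishes in weight $\zeta$ if
$|\zeta+\rho|<|\lambda|$. In weight $\chi$, it is the line spanned by
$v\otimes\xi_S$. Thus $\Ho^*(\n,\pi)_\chi$ is spanned by the class $\eps$ of a
cocycle equal to $v\otimes\xi_S$ plus terms of higher fine level.
\item Identify $E$ with its copy in $\Ho^q(\uu,\pi)$ so that $\eps$ is a unit
highest vector. Let $E_+$ be the irreducible $L$-module of highest weight
$\chi+[S_n]$. One can choose $c$ such that
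\begin{equation}\label{eq:c}
c(t)=\dim E_+\int_L\<t,l\eps\>\;l(v\otimes\xi_S)\,dl
+\mbox{terms of higher level}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The $K$-types of $\pi$ have highest weights $\Lambda+\beta$, with $\beta$ a sum
of roots of $\Psi$, and $\Lambda$ occurs once \cite[Theorem 9.20]{Kn}. By
Kostant's theorem \cite{Ko}, a graded class of weight $\zeta$ comes from such a
$\beta$, an element $w\in W_K$ and a subset $A\subset\Phi^+_n$ with
$$
\zeta+\rho=w(\lambda+\rho_n+\beta)-\bigl([A]-\tfrac12[\Phi_n^+]\bigr).
$$
The image of the last bracket by $w^{-1}$ is $\rho_n-\beta'$, with $\beta'$ a
sum of distinct roots of $\Psi_n$. Hence
$w^{-1}(\zeta+\rho)=\lambda+\beta+\beta'$. So $|\zeta+\rho|\geq|\lambda|$, with
equality only if $\beta=\beta'=0$. For $\zeta=\chi$, this forces $w=1$ and
$A=S_n$. The first assertion follows.

Since $\chi$ is $L$-dominant, Kostant's theorem and the Hochschild--Serre
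spectral sequence identify $\Ho^*(\n,\pi)_\chi$ with the highest vectors of
weight $\chi$ in $\Ho^*(\uu,\pi)$. The same holds for the complexes graded by
the level. So, by the first assertion, $E$ occurs once in the graded
$\uu$-cohomology, and it is enough to compare graded classes at $t=\eps$.

The vector $v\otimes\xi_{S_c}$ is Kostant's harmonic representative, and it is
a highest vector $\eps_+$ of a copy of $E_+$. The set $S_n$ is stable under
addition of positive roots of $L$, so $\xi_{S_n}$ is a lowest vector. Therefore
$\<l\eps_+,\eps_+\>=\<l\eps,\eps\>\,\overline{\<l\xi_{S_n},\xi_{S_n}\>}$.
By Schur orthogonality, the first term of \eqref{eq:c} at $t=\eps$ has inner
product $1$ with $v\otimes\xi_S$. So does the leading term of the cocycle in the
first assertion. As $v\otimes\xi_S$ is orthogonal to the graded coboundaries,
the two graded classes agree.
\end{proof}

We return to $G\subset\hat G$. Set $\delta(l)=(l\xi_S)(e)$ for $l\in\hat L$.
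All the monomials that do not vanish on $e$ have the same level, which we call
the level of $e$. If the level of $\xi_S$ is at least that of $e$, then
\eqref{eq:c} gives
\begin{equation}\label{eq:r}
r(t)=\dim E_+\int_{\hat L}\<t,l\eps\>\,\delta(l)\,lv\,dl.
\end{equation}
This applies in particular whenever $\delta\not\equiv0$.

\subsection{Positivity}

For $X\in\p_\RR$, let $\Theta(X)$ be the compression to $V$ of the action of
$\exp X$. Let $\alpha_j$ be the simple roots of $\Psi$, and let $f_j$ be unit
highest vectors of the corresponding fundamental representations. Set
$$
w_\lambda(X)=\prod_j\<e^Xf_j,f_j\>^{-\<\lambda+\rho_c+\rho_n,\alpha_j^\vee\>}.
$$
We use Flensted-Jensen's formula (\cite{FJ}; see also \cite{Li,HL,Su}):
\begin{equation}\label{eq:FJ}
\Theta(X)=\dim V\int_Kw_\lambda({\rm Ad}(k^{-1})X)\,\<\,\cdot\,,kv\>\,kv\,dk.
\end{equation}
It shows that $\Theta(X)$ is positive definite. Apply this to $\hat G$, and
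write the elements of $G$ as $\exp(X)k$. If $P$ is the projector of $V$ onto
$V^K$, then for $u\in V$ the number $J(u,u)$ is an integral of
$\<\Theta(X)Pu,Pu\>$ against a positive density. Hence
\begin{equation}\label{eq:pos}
u\in V\ \mbox{ and }\ Pu\neq0\quad\Longrightarrow\quad J(u,u)>0.
\end{equation}

\subsection{The two criteria}

\begin{proof}[Proof of Theorem~\ref{th:cup}, except for
Formula~\eqref{eq:triple}]
Let $L=T$. Since $\sum\lambda_i=(s-2)\rho$, every positive root is positive on
some $\lambda_i$. So the sets $S(\lambda_i)_n$ cover $\Phi_n^+$. If they are
disjoint, $\xi_S$ has the level of $e$; otherwise its level is higher. In both
cases \eqref{eq:r} applies. It shows that $r(t)$ is a nonzero multiple of
$v=v_1\otimes\dots\otimes v_s$ if \eqref{eq:part} holds, and that $r(t)=0$ if
not.

Assume \eqref{eq:part}. The $v_i$ are extremal vectors of $K$-modules, and their
weights sum to zero. Kumar \cite{Ku} proved that the tensor product of two
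extremal vectors, of weights $\nu$ and $\nu'$, has a nonzero image under some
$K$-map to the irreducible module with extremal weight $\nu+\nu'$. This image is
again extremal. By iteration, $Pv\neq0$, and \eqref{eq:pos} applies.

Let $L=K$. There is only one level, so \eqref{eq:r} holds, and $E_+=V$. The
coefficient function $l\mapsto\<r(t),lv\>$ is the product of $\<t,l\eps\>$ and
$\delta(l)$. These functions are real analytic, so $r(t)\neq0$ if and only if
$\delta\not\equiv0$. Since $r(t)$ is $K$-fixed, \eqref{eq:pos} then gives a
nonzero period. Finally, $\delta\not\equiv0$ means that general $K$-translates
of the tangent spaces of the $s$ Schubert cells are transverse. Here $\uu$ is
abelian, so by \cite[Proposition 2]{BK} this is equivalent to
$\prod\sigma(\lambda_i)\neq0$.
\end{proof}

\section{Translation of Schmid's classes}

This section concerns one group. Let $\mu$ be a $\Psi$-dominant weight of $T$.
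Let $F$ be the irreducible $G_\CC$-module of $\Psi$-highest weight $\mu$, with
unit highest vector $f$. Let $f^*\in F^*$ be the dual vector. Let $F_K$ and
$F_L$ be the $K$-module and the $L$-module generated by $f$. Objects attached
to $\lambda'=\lambda+\mu$ carry a prime.

The Cartan involution is inner. So $F$ has a nondegenerate $G$-invariant
Hermitian form, which agrees on $F_K$ with the inner product. Adjoints will
refer to this form.

By Zuckerman \cite{Zu}, $\pi'$ is a direct summand of $\pi\otimes F$. The only
$K$-type common to $\pi'$ and $V\otimes F$ is $V'$, and $V\otimes F$ generates
$\pi\otimes F$. So there is a $(\g,K)$-map $p:\pi\otimes F\to\pi'$ with
$p(v\otimes f)=v'$. On $V\otimes F$, it is the Cartan projection. Let
$$
j:\pi'\to\pi\otimes F,\qquad i:\pi\to\pi'\otimes F^*
$$
be the adjoint of $p$ and the map obtained from $p$ by duality, respectively.

Order the weights lexicographically by $(\nu(H),\<\nu,\rho\>)$. Let $F^+$ be
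spanned by $f$ and the weight spaces above $\mu$, and define $F^{*+}$ similarly.
We get maps of $(\n,T)$-modules
\begin{equation}\label{eq:zigzag}
F\leftarrow F^+\to\CC f,\qquad F^*\leftarrow F^{*+}\to\CC f^*.
\end{equation}
Every weight $\nu\neq\mu$ of $F$ satisfies
\begin{equation}\label{eq:norms}
|\lambda'-\nu|>|\lambda|\qquad\mbox{and}\qquad|\lambda+\nu|<|\lambda'|.
\end{equation}
By the Casselman--Osborne lemma, \eqref{eq:zigzag} therefore induces
isomorphisms
\begin{equation}\label{eq:isos}
\Ho^*(\n,\pi\otimes F)_{\chi'}\simeq\Ho^*(\n,\pi)_\chi,\qquad
\Ho^*(\n,\pi'\otimes F^*)_\chi\simeq\Ho^*(\n,\pi')_{\chi'}.
\end{equation}
Using them, define $x$ and $y$ by $j\eps'=x\eps$ and $i\eps=y\eps'$.

\begin{theo}\label{th:transl}
The numbers $x$ and $y$ are positive, and $x/y=h(\lambda)/h(\lambda')$.
\end{theo}

\begin{proof}
Let $j^\flat:\pi'\otimes F^*\to\pi$ be obtained from $j$ by duality. Then
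$j^\flat i$ is a scalar $a$. Evaluating on $v$, with an orthonormal basis
$(b_k)$ of $F_K$, gives
$$
a=\sum_k\|p(v\otimes b_k)\|^2=\frac{\dim V'}{\dim V}
=\prod_{\alpha\in\Psi_c}\frac{\<\lambda'+\rho_n,\alpha\>}{\<\lambda+\rho_n,\alpha\>}.
$$
We claim that
\begin{equation}\label{eq:xy}
xy=\kappa a,\qquad\mbox{where}\quad
\kappa=\prod_{\alpha\in\Psi\cap\Phi^+}\frac{\<\lambda,\alpha\>}{\<\lambda',\alpha\>}.
\end{equation}

Let $M$, $M'$ be the Verma modules with $\Phi^+$-highest weights $\chi$,
$\chi'$ and generators $z$, $z'$. In the category of $(\g,T)$-modules,
$\Ho^*(\n,\cdot)_\chi={\rm Ext}^*(M,\cdot)$. By \eqref{eq:norms}, $M$ is a
primary summand of $M'\otimes F^*$, and $M'$ is one of $M\otimes F$. Let
$$
A:M\to M'\otimes F^*,\qquad B:M'\to M\otimes F
$$
send $z$ and $z'$ to the primary projections of $z'\otimes f^*$ and
$z\otimes f$. Denote duality by $\flat$. The isomorphisms \eqref{eq:isos} are
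then $\omega\mapsto\omega^\flat A$ and $\omega\mapsto\omega^\flat B$.

The map $A^\flat B$ is a scalar, equal to the coefficient of $z'\otimes f^*$ in
$Az$. Jantzen's determinant formula \cite{Ja} for the tensor product of a Verma
module with a finite dimensional module gives this coefficient as
$$
\prod_{\alpha\in\Phi^+}\prod_{k\geq1}
\left(\frac{\<\lambda',\alpha^\vee\>-k}{\<\lambda,\alpha^\vee\>+k}\right)^{\dim F_{\mu-k\alpha}}.
$$
Only the roots $\alpha\in\Psi$ contribute. The symmetry
$k\leftrightarrow\<\mu,\alpha^\vee\>-k$ of the multiplicities reduces the
product to $\kappa$. The formula is an identity of rational functions of
$\lambda'$. It is valid at our parameter because, by \eqref{eq:norms}, the
Casimir operator separates the summand.

It follows that the second isomorphism in \eqref{eq:isos} sends
$(\eps'\otimes1)A$ to $\kappa\eps'$. Hence $\kappa\,i\eps=y\,(\eps'\otimes1)A$.
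Applying $j^\flat$, we get $\kappa a\,\eps=y\,(j\eps')^\flat A=xy\,\eps$. This
proves \eqref{eq:xy}.

Now carry out the same construction for the group $K$ and the modules $V$,
$V'$ and $F_K$. The parameter becomes $\lambda+\rho_n$, and $a$ is unchanged.
Since $j_Kv'=v\otimes f$, we have $x_K=1$. So $y_K=\kappa_Ka$, with
$$
\kappa_K=\prod_{\alpha\in\Psi_c\cap\Phi^+}
\frac{\<\lambda+\rho_n,\alpha\>}{\<\lambda'+\rho_n,\alpha\>}.
$$

Finally, $y=y_K$. Indeed, filter the complexes of $\pi'\otimes F^*$,
$\pi'\otimes F^{*+}$ and $\pi'\otimes f^*$ by the fine level. Apply
Lemma~\ref{lem:schmid} to $\pi'$, with the second inequality of
\eqref{eq:norms}. It shows that, in weight $\chi$, the maps \eqref{eq:zigzag}
induce isomorphisms on graded cohomology, and that this cohomology is a line. So
$y$ can be computed on leading terms. The leading term of $i\eps$ is
$i(v)\otimes\xi_S$, and $i|_V=i_K$. Thus the computation is that of $y_K$.

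Altogether $y=\kappa_Ka$ and $x=\kappa/\kappa_K$. Hence
$x/y=\kappa/(\kappa_K^2a)$, which equals $h(\lambda)/h(\lambda')$ by
\eqref{eq:h}.
\end{proof}

\section{The main theorem}

We assume the hypotheses of Theorem~\ref{th:main}, and apply the notation of the
previous section to $\hat G$ and the weight $\mu$ of (R). We write $F_L$ for the
$\hat L$-module generated by $f$. It has a nonzero $L$-fixed vector, so
$\mu(H)=0$. Set
$$
Z=\{l\in\hat L\ :\ \<Ylf,lf\>=0\mbox{ for all }Y\in\ll\},\qquad
Q_l(z)=\|(z+\bar z)lf\|^2\quad(z\in\uu).
$$
If $l^{-1}z=\sum z_\alpha e_\alpha$, then
$Q_l(z)=\sum|\<\mu,\alpha\>|\,|z_\alpha|^2$. So $Q_l$ is a positive definite
Hermitian form on $\uu$.

The second assertion below is Luna's semistability criterion \cite{Lu}.
Ressayre \cite[\S4]{Re} applies it in the same way at torus fixed points, to
produce PRV invariants.

\begin{lemma}\label{lem:Z}
\begin{enumerate}
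\item The set $Z$ is nonempty, and for $l\in Z$,
$$
\det Q_l=2^N|\delta(l)|^2\prod_{\alpha\in S}|\<\mu,\alpha\>|.
$$
In particular, $\delta\not\equiv0$.
\item After replacing $\mu$ by any sufficiently divisible multiple, $F$ contains
a $G$-fixed vector with a nonzero component in $F_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some nonzero $L_\CC$-invariant linear form on $F_L$ exists. It does not vanish
at some point of the closed cone $\CC\hat Lf$. A vector of minimal norm in the
closure of the $L_\CC$-orbit of that point is a nonzero multiple of some $lf$,
and $l\in Z$.

For $l\in Z$, the linear form $Y\mapsto\<Ylf,lf\>$ vanishes on $\ll$. It
vanishes on $\uu$ and $\bar\uu$ because $Hlf=0$. So it vanishes on $\g$. Taking
$Y=[z,\bar z]$ gives
$$
\sum_{\alpha\in S}|\<\mu,\alpha\>|\,|z_\alpha|^2
=\sum_{\alpha\notin S}|\<\mu,\alpha\>|\,|z_\alpha|^2.
$$
Thus $Q_l$ is twice the left side, and the determinant formula follows.

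By the Kempf--Ness theorem \cite{KN}, the $G_\CC$-orbit of $lf$ is closed. So
some homogeneous invariant polynomial is nonzero at $lf$. Its powers, restricted
to the cone of highest vectors, give the required invariants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Define a Hermitian operator $\mathsf B$ on $I$ by
$\<\mathsf Bt_1,t_2\>=J(r(t_1),r(t_2))$. We must show that every eigenvalue of
$h(\lambda)\mathsf B$ equals $1$. Objects attached to $\lambda_m=\lambda+m\mu$
carry the index $m$.

\medskip
{\it First step: for $m$ sufficiently divisible, each eigenvalue of
$h(\lambda)\mathsf B$ is an eigenvalue of $h(\lambda_m)\mathsf B_m$.}

Replace $\mu$ by $m\mu$ and use primes. Let $\tau\in F^G$ be given by
Lemma~\ref{lem:Z}, and let $s\neq0$ be its component in $F_L$. The Cartan
product $t\mapsto t\cdot s$ is an injective $L$-map $E\to E'$. We denote it by
$\mathsf s$.

Filter $F$ and $F^*$ by the eigenvalues of $H$. As in \eqref{eq:isos}, only the
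zero eigenspace contributes to the $E'$-isotypic part of
$\Ho^N(\hat\uu,\pi\otimes F)$ and to the $E$-isotypic part of
$\Ho^N(\hat\uu,\pi'\otimes F^*)$. Each part is irreducible. Comparing highest
vectors, we find:
\begin{itemize}
\item $j$ induces $x$ times the Cartan embedding $E'\to E\otimes F_L$;
\item $i$ induces $y$ times the map $E\to E'\otimes F_L^*$ obtained by duality
from the Cartan product.
\end{itemize}
Let $\tau^*:\pi\otimes F\to\pi$ be the contraction with $\<\cdot,\tau\>$. The
contractions with $\tau$ are $\g$-maps, and they kill the nonzero eigenspaces of
$H$ in $F$ and $F^*$. Contract the cocycles and restrict them to $\uu$. A
coboundary of top degree takes its value on $e$ in $\uu\pi$, or in $\uu\pi'$.
Hence, for $t\in I$ and $t'\in I'$,
$$
\tau^*j\,r'(t')\equiv x\,r(\mathsf s^*t')\pmod{\g\pi},\qquad
p(r(t)\otimes\tau)\equiv y\,r'(\mathsf st)\pmod{\g\pi'}.
$$
The $\g$-maps $\tau^*j$ and $p(\,\cdot\otimes\tau)$ are adjoint. So, for
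$g\in G$,
$$
\<g\,\tau^*j\,r'(t'),\,r(t)\>=\<g\,r'(t'),\,p(r(t)\otimes\tau)\>,
$$
both sides being analytic with the same Taylor series. Integrating over $G$
gives $x\,\mathsf s\mathsf B=y\,\mathsf B'\mathsf s$ on $I$. By
Theorem~\ref{th:transl}, this reads
$$
\mathsf s\circ h(\lambda)\mathsf B=h(\lambda')\mathsf B'\circ\mathsf s.
$$
Since $\mathsf s$ is injective, the first step follows.

\medskip
Formula~\eqref{eq:h} shows that
$h(\lambda_m)\sim m^N\prod_{\alpha\in S}|\<\mu,\alpha\>|$. It therefore remains
to prove that, uniformly over unit vectors $t\in I_m$,
\begin{equation}\label{eq:limit}
m^N\<\mathsf B_mt,t\>\longrightarrow\prod_{\alpha\in S}|\<\mu,\alpha\>|^{-1}.
\end{equation}
Below, $b$ and $C$ denote positive constants independent of $m$.

\medskip
{\it Second step: estimates for matrix coefficients.}

For $X\in\hat\p_\RR$, the odd powers of $X$ have zero diagonal coefficient at a
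weight vector. So $w_\lambda\leq1$. As $\mu$ is regular, Jensen's inequality
also gives $\<e^Xf,f\>\geq\cosh\|Xf\|\geq\cosh(b\|X\|)$. Since
$w_{\lambda_m}(X)=w_\lambda(X)\<e^Xf,f\>^{-m}$, we get
$$
w_{\lambda_m}(X)\leq\cosh(b\|X\|)^{-m},\qquad
w_{\lambda_m}(X/\sqrt m)\to e^{-\|Xf\|^2/2}.
$$
The limit is uniform on bounded sets.

Let $d$ be an invariant Riemannian distance on $\hat K/\hat T$. We have
$\<kv_m,v_m\>=\<kv,v\>\<kf,f\>^m$, so
$|\<kv_m,k'v_m\>|\leq e^{-bm\,d(k,k')^2}$. Moreover,
$\dim V_m=O(m^{\frac12\dim_\RR\hat K/\hat T})$. Inserting these bounds in
\eqref{eq:FJ}, we obtain
\begin{equation}\label{eq:dom}
|\<\exp(X)k\,lv_m,\,l'v_m\>|\leq C\cosh(b\|X\|)^{-m}e^{-bm\,d(kl,l')^2}
\end{equation}
for $X\in\p_\RR$, $k\in K$ and $l,l'\in\hat L$. Choose $k$ closest to the
identity in its coset $kL$. Since $K/L$ embeds in $\hat K/\hat L$, we then have
$$
d(kl,l')^2\geq b\bigl({\rm dist}(k,L)^2+d(l,l')^2\bigr).
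$$

For $z\in\uu$, write $z+\bar z=X+Y$ with $X\in\p_\RR$ and $Y\in\k_\RR$. Set
$g_m=\exp(X/\sqrt m)\exp(Y/\sqrt m)$. Then, uniformly in $l$ and $l'$,
\begin{equation}\label{eq:gauss}
\<g_m\,lv_m,l'v_m\>-e^{-Q_l(z)/2}\<lv_m,l'v_m\>\longrightarrow0.
\end{equation}
Indeed, by \eqref{eq:dom} we may assume that $d(l,l')=O(m^{-1/2})$. The measures
$\dim V_m\,|\<l'v_m,kv_m\>|\,dk$ have bounded mass and concentrate at
$l'\hat T$. So \eqref{eq:FJ} and Schur orthogonality give
$$
\|\Theta_m(X/\sqrt m)\,l'v_m-e^{-\|Xl'f\|^2/2}\,l'v_m\|\to0.
$$
Since $Ylf$ is orthogonal to $F_L$, we also have
$$
\<e^{Y/\sqrt m}lf,l'f\>=\<lf,l'f\>\bigl(1-\|Ylf\|^2/2m+o(1/m)\bigr).
$$
These two facts prove \eqref{eq:gauss}.

\medskip
{\it Third step: the limit.}

Let $t\in I_m$ be a unit vector, and write $t(l)=\<t,l\eps_m\>$. Then
$\dim E_m\,|t(l)|^2dl$ is a probability measure on $\hat L$. The vector $r_m(t)$
is $L$-fixed, so we may integrate over the representatives $\exp(X)k$ of $G/L$
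chosen above. By \eqref{eq:r},
$$
\<\mathsf B_mt,t\>=(\dim E_{m,+})^2\iint t(l)\overline{t(l')}\,
\mathcal K_m(l,l')\,dl\,dl',
$$
where
$$
\mathcal K_m(l,l')=\delta(l)\overline{\delta(l')}\int_{G/L}\<g\,lv_m,l'v_m\>\,dg.
$$
Rescale by $\sqrt m$. The Jacobian of the Cartan decomposition is at most
$e^{C\|X\|}$, so \eqref{eq:dom} and \eqref{eq:gauss} allow dominated
convergence. We obtain
$$
m^N\mathcal K_m(l,l')=\varphi(l)\<l\eps_m,l'\eps_m\>+o(1)\,e^{-bm\,d(l,l')^2},
\qquad\varphi(l)=\frac{2^N|\delta(l)|^2}{\det Q_l}.
$$
Here we used that $\overline{\delta(l')}\<lv,l'v\>$ and
$\overline{\delta(l)}\<l\eps,l'\eps\>$ transform alike under $\hat T$ and agree
at $l=l'$.

The dimensions of $E_m$ and $E_{m,+}$ are asymptotically equal, and of order
$m^{\frac12\dim_\RR\hat L/\hat T}$. By the Schur test, the error term
contributes $o(1)$. Schur orthogonality evaluates the main term, and we get
$$
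m^N\<\mathsf B_mt,t\>=\dim E_m\int_{\hat L}\varphi(l)\,|t(l)|^2\,dl+o(1).
$$

Fix a neighborhood of $Z$. For $l$ outside it, there is an element
$\gamma\in L_\CC$, in a fixed compact set, with $\|\gamma lf\|\leq1-b$. Since
$L_\CC$ acts on $t$ by a fixed character,
$$
|t(l)|\leq C\|\gamma l\eps_m\|\leq C(1-b)^m.
$$
So our probability measures concentrate on $Z$, uniformly in $t$. By
Lemma~\ref{lem:Z}, the continuous function $\varphi$ equals
$\prod_{\alpha\in S}|\<\mu,\alpha\>|^{-1}$ on $Z$. This proves \eqref{eq:limit},
and the theorem.
\end{proof}

Formula~\eqref{eq:triple} is now a special case. For $L=T$, Condition (R) asks
for weights of sum zero in the open chambers of the $\lambda_i$. Under
\eqref{eq:part}, we have $|\delta|=1$, so $r(\eps)$ is a unimodular multiple of
$v_1\otimes\dots\otimes v_s$. Finally, $h(\lambda)=\prod h(\lambda_i)$. This
completes the proof of Theorem~\ref{th:cup}.

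\section{Automorphic cohomology}

We conclude with a Poincar\'e series argument, in the manner of \cite{Ha}.

\begin{proof}[Proof of Theorem~\ref{th:aut}]
Write $\pi_i=\pi_{\lambda_i}$ and $r(t)=\sum_ka_k\otimes b_k\otimes d_k$.
Suppose that the classes $\omega_i$ come from maps
$\iota_i:\pi_i\to C^\infty(\Gamma'\backslash G)$. Then the integral of
$t(\omega_1\cup\omega_2\cup\omega_3)$ is, up to a nonzero constant,
\begin{equation}\label{eq:global}
\sum_k\int_{\Gamma'\backslash G}\iota_1(a_k)\,\iota_2(b_k)\,\iota_3(d_k)\,dg.
\end{equation}

The map $\iota_3$ is given. It extends to a multiple of an isometry from the
Hilbert completion of $\pi_3$ into $L^2(\Gamma\backslash G)$. Since the period
is nonzero, there are $u_1\in\pi_1$ and $u_2\in\pi_2$ such that
$$
\sum_k\int_G\<ga_k,u_1\>\<gb_k,u_2\>\,gd_k\,dg\neq0
$$
in that completion. The image of this vector under $\iota_3$ is a nonzero
continuous function. So, for some $g_0\in G$,
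\begin{equation}\label{eq:local}
\sum_k\int_G\<g_0^{-1}ga_k,u_1\>\<g_0^{-1}gb_k,u_2\>\,\iota_3(d_k)(g)\,dg\neq0.
\end{equation}

For $\Gamma'$ of finite index in $\Gamma$ and $i=1,2$, set
$$
\iota_i(w)(g)=\sum_{\gamma\in\Gamma'}\<g_0^{-1}\gamma gw,u_i\>.
$$
The coefficients of $\pi_1$ and $\pi_2$ are integrable together with their
derivatives. By the Sobolev inequality, these series and their derivatives
converge absolutely and locally uniformly. They are bounded independently of
$\Gamma'$, and they define $(\g,K)$-maps.

Unfold the first series in \eqref{eq:global}. The result is \eqref{eq:local},
with the second coefficient replaced by $\iota_2(b_k)$. The group $\Gamma$ is
finitely generated and linear, hence residually finite. Let $\Gamma'$ run
through a decreasing sequence of subgroups of finite index with trivial
intersection. Then $\iota_2(b_k)$ tends pointwise and boundedly to that
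coefficient. By dominated convergence, \eqref{eq:global} tends to
\eqref{eq:local}. So it is nonzero for some $\Gamma'$.
\end{proof}

\end{document}
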